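\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{When Does the Exp-Function Method Stop Giving Necessary Solutions?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We return to the note [Kudryashov N.A., Unnecessary exact solutions of nonlinear ordinary differential equations, arXiv:1011.1623], where a list of solutions of one second-order equation, found by the Exp-function method, was reduced to two formulas. We show that such a reduction exists for every autonomous algebraic equation of order at most two. Namely, one can compute from the equation a number that bounds the degree of all solutions rational in an exponential, so a single ansatz gives all of them. We then show that order two is the exact limit. For third-order equations with coefficients in $\Z[\pi]$, no algorithm decides whether there is a nonsingular solitary wave rational in an exponential, or whether there is such a wave of degree above a given number. The existence problem is also undecidable for fourth-order equations with integer coefficients.
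\end{abstract}

\section{Introduction}

Many exact solutions of nonlinear differential equations are found by substituting an ansatz and solving algebraic equations for its coefficients. The Exp-function method \cite{HeWu} uses
\begin{equation}
u(z)=R(e^{kz}),\qquad k\ne0,\quad R\in\C(t),
\label{ansatz}
\end{equation}
and the tanh--coth method is a special case. Neither method says how large the degree of $R$ should be, and a larger ansatz often repeats old solutions in a longer form \cite{Careful}.

Kudryashov \cite{Kudr} examined the solutions of
\begin{equation}
\mu^2u''=2u^3+3cu^2+c^2u
\label{source}
\end{equation}
given by Wazwaz and Mehanna \cite{WM}. He reduced them to two formulas, of degrees one and two in an exponential, and called the reducible expressions unnecessary. His analysis rests on the known general solution of Eq.~\eqref{source}. Our aim is to find out when the same can be done for an arbitrary equation
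\begin{equation}
E(u,u',\dots,u^{(r)})=0,
\label{eq}
\end{equation}
where $E$ is a nonzero polynomial.

We take the coefficients of $E$ in the algebraic closure $\K$ of $\Q(\pi)$ in $\C$. Since $\pi$ is computable and transcendental, one can calculate exactly in $\K$, factor polynomials, recognize rational numbers and compare real elements. The coefficients of solutions are arbitrary complex numbers.

A nonconstant solution of the form \eqref{ansatz} is called an \emph{Exp-solution}. Its \emph{degree} is the least possible degree of $R$. The periods of such a solution form a cyclic group, so the least degree is attained exactly when $R$ is not a function of $t^j$ for any $j\ge2$. A \emph{solitary wave} is an Exp-solution with real $k$ and real $R$ that is bounded on the real axis. This includes pulses and kinks. As usual, a solution is \emph{nonsingular} if $\partial E/\partial u^{(r)}$ does not vanish identically on it.

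\begin{theorem}\label{T1}
There is an algorithm which, for any equation \eqref{eq} of order $r\le2$, computes an upper bound for the degrees of all its Exp-solutions. Consequently, for these equations one can find all Exp-solutions and decide the following questions:
\begin{itemize}
\item[(a)] Is there a nonsingular solitary wave?
\item[(b)] Given $N$, is there a solitary wave of degree greater than $N$?
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
For equations of order three with coefficients in $\Z[\pi]$, both (a) and (b) are undecidable. For equations of order four with coefficients in $\Z$, question (a) is undecidable.
\end{theorem}

The bound in Theorem \ref{T1} has to depend on the arithmetic of the coefficients. For example, $u''-(j+1)u'+ju=0$ has the solution $e^z+e^{jz}$ of degree $j$.

Let us compare these statements with earlier work. The Laurent series method finds all meromorphic solutions of equations that have one top-degree term and finitely many Laurent series \cite{Er06,CMNW}. Theorem \ref{T1} needs neither assumption. Eremenko \cite{Er98} bounded the degree of rational solutions of first-order equations, and Feng and Feng \cite{Feng} made this bound explicit for a class of them. Pereira \cite{Per} and Pereira and Svaldi \cite{PS} bounded the degrees of first integrals of given genus for large classes of foliations. Huang, Liu and Zhang \cite{HLZ} recently showed that the existence of a rational first integral of a planar system is decidable. They point out that this gives no bound for isolated invariant curves, which are the main case for us. The alternatives in Section 2 resemble those found by Guillot \cite{Gui} for vector fields with a Zariski dense single-valued solution.

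Undecidability results for differential equations go back at least to the work discussed by Denef and Lipshitz \cite{DL}. Our encoding follows the idea of Richardson \cite{Rich} and Laczkovich \cite{Lacz} of storing several integers in one real number. They use nested sines, which are not available here, so a different encoding is needed. To our knowledge, neither theorem above has appeared before.

The paper is arranged as follows. In Section 2 we bound the degree of rational trajectories of a vector field on a surface. In Section 3 we deduce Theorem \ref{T1}. In Section 4 we prove Theorem \ref{T2}. In Section 5 we return to unnecessary solutions and state what remains open.

\section{General bound for rational trajectories on a surface}

Let $S$ be a smooth projective surface over $\K$ with hyperplane section $H$ and canonical divisor $K_S$. Let $X\neq0$ be a rational vector field on $S$, with divisor of zeros $Z$ and divisor of poles $P$. We call an irreducible complex curve $C\subset S$ \emph{admissible} if
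\begin{itemize}
\item $C$ is not a component of $Z+P$ and $X$ is tangent to $C$;
\item the normalization of $C$ is $\PP^1$ and the field induced on it is holomorphic.
\end{itemize}
In a suitable coordinate $s$ the induced field is then $\partial_s$ or $\kappa s\,\partial_s$.

\begin{proposition}\label{P1}
One can compute an upper bound for $H\cdot C$ over all admissible curves $C$.
\end{proposition}

We may blow up points of $S$, and we may discard any finite set of curves that we can compute. Bounding $H\cdot C$ is equivalent to bounding the degrees on $C$ of generators of $\K(S)$.

Let $\F$ be the foliation defined by $X$. Its canonical class is $K_\F\sim P-Z$. We use four published results, all of which can be found in \cite[Chs.~1, 3, 7, 9]{Bru}.
\begin{itemize}
\item (Seidenberg.) After finitely many blow-ups every singular point of $\F$ is \emph{reduced}: its eigenvalues satisfy $\lambda_1\ne0$ and $\lambda_2/\lambda_1\notin\Q_{>0}$. Such a point has exactly two formal invariant branches, and they are smooth and transversal. The blow-ups and the jets of these branches are computable. From now on $\F$ is reduced.
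\item (Camacho--Sad.) For an invariant curve, $C^2$ is the sum of its indices at the singular points of $\F$. If $\F$ is generated by $a\,\partial_x+yb\,\partial_y$, the index of the branch $y=0$ is the residue of $b(x,0)\,dx/a(x,0)$. The index of two transversal branches is the sum of their indices plus $2$.
\item (Miyaoka.) If $K_\F$ is not pseudoeffective, then $\F$ is birationally a fibration by rational curves.
\item (McQuillan \cite{McQ}.) If $K_\F$ has Iitaka dimension zero, then the nef part of its Zariski decomposition is numerically trivial.
\end{itemize}

\begin{lemma}\label{L1}
One can compute $\beta\ge0$ such that $P\cdot C\le\beta$ and $-K_S\cdot C\le\beta$ for every admissible $C$.
\end{lemma}

\begin{proof}
Suppose that $C$ meets $P$ at a point which is regular for $\F$ and does not lie on $Z$. Then the field induced on $C$ has a pole there, which is impossible. So $C$ meets $P$ only in the finite set $\operatorname{Sing}\F\cup(P\cap Z)$.

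At most two formal invariant branches pass through each point of this set. Those contained in $P$ belong to invariant components of $P$, and we recognize them by their tangents. For each of the others we compute jets until its intersection number with $P$ is found. The sum of these numbers bounds $P\cdot C$.

The indices of all invariant branches are computable from finite jets. So the Camacho--Sad formula places $C^2$ in a computable finite set. By adjunction, $-K_S\cdot C=C^2+2-2p_a(C)\le C^2+2$.
\end{proof}

We now introduce five kinds of \emph{certificates}, all defined over $\K$.
\begin{itemize}
\item[(A)] A nonconstant function $f\in\K(S)$ with $Xf=0$.
\item[(B)] A holomorphic $1$-form $\theta$ on $S$ with $\theta(X)\ne0$.
\item[(C)] Integers $a,b\ge0$ and an effective divisor $D$ with $aP-bK_S\sim H+D$.
\item[(D)] A vector $f=(1,f_1,\dots,f_m)$ of functions generating $\K(S)$, a function $g$ and a constant matrix $T$ with $Xf=gf+Tf$.
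\item[(E)] A nonconstant function $x$ whose polar divisor is at most $aP$; a smooth projective curve $B$ with a rational $1$-form $\eta$; an elliptic curve $\Gamma$ with a holomorphic form $\omega\neq0$; and a dominant rational map $\rho:B\times\Gamma\dashrightarrow S$. We require that $\rho^*x\in\K(B)$ and that $\omega-\eta$ annihilates the lift of $X$.
\end{itemize}

\begin{lemma}\label{L2}
From any certificate one can compute a bound for $H\cdot C$.
\end{lemma}

\begin{proof}
In case (A), $C$ lies in a member of the pencil defined by $f$. In case (B), $\theta$ pulls back to zero on $\PP^1$, so $C$ lies in the divisor of zeros of $\theta(X)$. In case (C), either $C\subset D$ or $H\cdot C\le(a+b)\beta$.

Consider case (D). Outside finitely many curves, $f$ maps $C$ birationally onto a curve $z\mapsto[e^{zT}v]$ in $\PP^m$, where $z$ is the time of $X$. The components of $e^{zT}v$ span the space with basis
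\[
z^je^{\lambda z},\qquad \lambda\in\Lambda,\quad 0\le j\le d_\lambda\le m,
\]
for some subset $\Lambda$ of the spectrum of $T$. The ratios of these functions generate $\C(s)$, where $s=z$ or $s=e^{\kappa z}$.

If $s=z$, then $\Lambda$ has one element and the degree of the image is at most $m$. If $s=e^{\kappa z}$, then all $d_\lambda=0$ and the differences of elements of $\Lambda$ generate the group $\kappa\Z$. Thus $\Lambda$ determines $\pm\kappa$ and the degree $\max|\lambda-\lambda'|/|\kappa|$ of the image. It remains to inspect the finitely many subsets $\Lambda$.

Consider case (E). Outside finitely many curves, $C$ is the image of an irreducible curve $C'\subset B\times\Gamma$ at whose general point $\rho$ is \'etale and $\eta$ is regular. On the normalization of $C'$ we have $\omega=\eta$. Hence $C'$ is not a fibre over $B$, and $\eta$ has no poles on $B$.

Let $d_B$ and $d_\Gamma$ be the degrees of the two projections of $C'$. The degree of $x$ on $C$ is at most $a\beta$, so $d_B\le a\beta\deg\rho$. Comparing areas, in the spirit of \cite{Er98}, we get
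\[
d_\Gamma\int_\Gamma i\,\omega\wedge\bar\omega=d_B\int_B i\,\eta\wedge\bar\eta .
\]
The ratio of each integrand to a Fubini--Study form is a continuous semialgebraic function on a compact curve, and it is positive in the case of $\omega$. Its extrema are computable. This bounds $d_\Gamma$, and hence $H\cdot C$.
\end{proof}

\begin{lemma}\label{L3}
Every pair $(S,X)$ with reduced foliation has a certificate.
\end{lemma}

\begin{proof}
A first integral of given degree exists over $\K$ if it exists over $\C$, by the Nullstellensatz. Suppose first that $S$ has a nonzero holomorphic $1$-form. Either (B) holds, or all such forms annihilate $X$. In the latter case the Albanese map is nonconstant and is constant on trajectories, which gives (A).

From now on $H^1(S,\mathcal O_S)=0$, so numerical and linear equivalence of $\Q$-divisors coincide. We distinguish cases by the Iitaka dimension of $P$.

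\emph{Dimension two.} The divisor $P$ is big, and Kodaira's lemma gives (C) with $b=0$.

In the other two cases we use the following fact:
\begin{equation}
Y^2=Y\cdot P=0\quad\text{for every nef effective $\Q$-divisor $Y$ supported on $P$}.
\label{null}
\end{equation}
Indeed, otherwise $(P+jY)^2>0$ for large $j$, and $P$ would be big.

\emph{Dimension one.} The moving part of some system $|aP|$ is nonzero. It has square zero, and so it has no base points. It defines a fibration $x:S\to\PP^1$ with connected fibres, and we may assume that the fibre over $\infty$ is at most $aP$. By \eqref{null}, a general fibre $\Phi$ does not meet $P$. Hence $Xx$ is holomorphic on $\Phi$, and so it is a rational function of $x$.

If $Xx=0$ we have (A). If $\Phi$ is rational, then $-K_S\cdot\Phi=2$. In that case $j\Phi-K_S$ is big for large $j$, and we have (C).

Otherwise the local flow of $X$ maps $\Phi$ isomorphically onto the nearby fibres. After a finite base change $B\to\PP^1$, the surface therefore becomes birational over $B$ to a product $B\times\Gamma$. The lift of $X$ is $X_B+X_1$, where $X_B\ne0$ is a field on $B$ and $X_1$ is vertical and holomorphic on general fibres.

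If the genus of $\Gamma$ is at least two, then $X_1=0$, and a nonconstant function on $\Gamma$ is a first integral. The coefficients of its minimal polynomial over $\K(S)$ are first integrals and are not all constant. This gives (A). If the genus is one, then $\omega(X_1)\in\K(B)$. Defining $\eta$ by $\eta(X_B)=\omega(X_1)$, we obtain (E).

\emph{Dimension zero.} By Miyaoka's theorem we have (A) unless $K_\F$ is pseudoeffective. In that case write the Zariski decompositions
\[
K_\F=K_++K_-,\qquad P=P_++P_-,
\]
where $K_+$ and $P_+$ are the nef parts. We claim that $P_+=0$. Suppose not. By \eqref{null},
\[
0\le P_+\cdot K_++P_+\cdot K_-=P_+\cdot(P-Z)=-P_+\cdot Z\le0 .
\]
So $P_+\cdot K_+=0$, and the Hodge index theorem gives $K_+\equiv\alpha P_+$ with rational $\alpha\ge0$. Thus a multiple of $K_\F$ is effective. Since $K_\F\sim P-Z$, the Iitaka dimension of $K_\F$ is zero, and McQuillan's theorem gives $K_+\equiv0$.

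Now $P$ is $\Q$-linearly equivalent to $K_-+Z$. As no multiple of $P$ moves, $P=K_-+Z$. The divisors $P$ and $Z$ have no common component, so $P=K_-$ has negative definite support. This contradicts $P_+\neq0$ and proves the claim.

Thus $P$ is zero or has negative definite support. By Grauert's theorem \cite{Gra} it contracts to finitely many points of a normal analytic surface. By normality $X$ extends holomorphically over these points, and it lifts to a holomorphic field on the minimal resolution $S_1$ \cite{BW}. The surface $S_1$ is obtained from $S$ by contracting $(-1)$-curves, so it is projective and defined over $\K$.

Since $H^1(S_1,\mathcal O)=0$, the field lifts to a derivation $\nabla$ of a very ample line bundle. This derivation acts by a constant matrix $T$ on a basis $s_0,\dots,s_m$ of sections. With $f_i=s_i/s_0$ and $g=-\nabla s_0/s_0$ we obtain (D).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
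A certificate is given by finitely many polynomials over $\K$. We include in it a function realizing the linear equivalence in (C), and expressions showing that the $f_i$ generate the field in (D). Its validity can then be checked by calculating with rational functions, forms and their divisors. We enumerate all candidates. By Lemma \ref{L3} we find a certificate, and Lemma \ref{L2} gives the bound.
\end{proof}

\section{Analysis of the Exp-function method for equations of the second order}

Let us first relate the degree of an Exp-solution $u=R(e^{kz})$ to the algebraic curve $C_u\subset\C^3$ traced by $(u,u',u'')$. The functions $u$ and $u'$ are algebraically dependent, so the field $\C(u,u')$ is closed under differentiation. By L\"uroth's theorem it equals $\C(s)$ for some $s\in\C(t)$, where $t=e^{kz}$.

The derivation $kt\,\partial_t$ is holomorphic on the $t$-sphere, and this sphere maps onto the $s$-sphere. Hence the derivation is holomorphic on the $s$-sphere too. We may therefore assume $s'=1$ or $s'=\kappa s$. The first case is impossible because $s$ is periodic. So $u$ is rational in $e^{\kappa z}$, and
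\begin{equation}
\deg u\le[\C(u,u'):\C(u)]\le\deg C_u .
\label{deg}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume that $E$ is irreducible. If $E$ does not contain $u''$, then \eqref{deg} gives $\deg u\le\deg E$.

Otherwise the surface $E(u_0,u_1,u_2)=0$ carries the vector field
\[
Xu_0=u_1,\qquad Xu_1=u_2,\qquad Xu_2=-\frac{u_1E_{u_0}+u_2E_{u_1}}{E_{u_2}} .
\]
Compute a smooth projective model $S$ of this surface. Compute also a polynomial $E_1$, not divisible by $E$, such that the set $\{E=0,\ E_1E_{u_2}\ne0\}$ is an open subset of $S$.

If $E_1E_{u_2}$ vanishes on $C_u$, then B\'ezout's theorem bounds $\deg C_u$. If it does not, then $C_u$ defines an admissible curve on $S$, and Proposition \ref{P1} bounds the degree of $u_0$ on this curve. In both cases \eqref{deg} gives a computable bound $N_0$ for $\deg u$.

Substituting \eqref{ansatz} with $\deg R\le N_0$ gives a finite algebraic system for $k$ and the coefficients of $R$. Its solutions yield all Exp-solutions. Reality, absence of poles on $0\le t\le\infty$, nonsingularity and the value of the least degree are first-order conditions over the real closed field $\K\cap\mathbb R$. Tarski's algorithm therefore decides (a) and (b).
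\end{proof}

For Eq.~\eqref{source}, the first integral $\mu^2u'^2-u^4-2cu^3-c^2u^2$ and \eqref{deg} give $\deg u\le2$. This agrees with the two formulas in \cite{Kudr}.

\section{Analysis of the Exp-function method for equations of the third order}

Consider a system of quadratic forms with integer coefficients,
\begin{equation}
Q_l(y_0,\dots,y_\nu)=0,\qquad l=1,\dots,s,\quad \nu\ge1 .
\label{dio}
\end{equation}
We call it \emph{solvable} if it has an integer solution with $y_0=1$. Any Diophantine equation can be put in this form by adding unknowns. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}, solvability is therefore undecidable.

We first turn \eqref{dio} into conditions on one real number. We then build a system of differential equations that tests these conditions, and finally pass to a scalar equation.

\subsection*{Conditions on one real number}

Let $\|\cdot\|$ denote the distance to the nearest integer.

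\begin{lemma}\label{L4}
From \eqref{dio} one can compute finitely many Laurent polynomials $q_j\in\Q[w,w^{-1}]$, positive integers $a_j$, and integers $M_0\ge2$ and $L_0$ with the following properties.
\begin{itemize}
\item[(i)] If $\|q_j(M)\|\le M^{-a_j}$ for all $j$ and some real $M\ge M_0$, then \eqref{dio} is solvable.
\item[(ii)] If \eqref{dio} is solvable and $L\ge L_0$ is an integer, there is a sequence $M\to\infty$ along which $M^L\in\Z$ and $\|q_j(M)\|=O(M^{-a_j-1})$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The unknowns will be digits of $M$ in base $m$, where $m$ is the nearest integer to $M$. Put
\[
G=20\cdot2^\nu+10s+20,\qquad e_i=2G+10\cdot2^i\ \ (0\le i\le\nu),\qquad e_{\nu+1}=3G,
\]
and $f_l=2e_\nu+10l$. Then $4G<f_l\le5G-20$. Write
\[
2Q_l=\sum_ic_{lii}y_i^2+2\sum_{i<j}c_{lij}y_iy_j
\]
with integer $c_{lij}$, and define
\[
T_l(w)=w^{f_l}+\sum_{i\le j}c_{lij}w^{e_i+e_j-3},\qquad
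U_l=2\int_0^wT_l(\tau)\,d\tau,\qquad V_l=2\int_0^w\tau T_l(\tau)\,d\tau .
\]
Let $D$ be a positive common multiple of the numbers $e_i+1$ and of the denominators in all $U_l$ and $V_l$. The pairs $(q_j,a_j)$ are
\begin{align}
&\bigl((w-w^{-e_0})/D,\ e_1-1\bigr),\label{t0}\\
&\bigl(w^{e_i+1}/(e_i+1),\ e_{i+1}-e_i-1\bigr),&&1\le i\le\nu,\label{t1}\\
&(U_l,5),\quad (V_l,5),&&1\le l\le s.\label{t2}
\end{align}

Let $M=m+\delta$, where $m$ is a multiple of $D$ and $\delta=O(m^{-2G})$. Modulo $1$, Taylor's formula gives
\begin{gather}
\frac{M^{e_i+1}}{e_i+1}\equiv\delta m^{e_i}+O(m^{e_i-4G}),\label{lin}\\
V_l(M)-mU_l(M)\equiv2\int_m^M(\tau-m)T_l(\tau)\,d\tau=\delta^2T_l(m)+O(m^{-G}).\notag
\end{gather}
Suppose in addition that
\begin{equation}
\delta=\delta_0+O(m^{1-3G}),\qquad \delta_0=\sum_{i=0}^\nu y_im^{-e_i},\qquad y_0=1,\quad y_i\in\Z,\quad y_i=O(m).
\label{digits}
\end{equation}
Then $\delta^2T_l(m)=\delta_0^2T_l(m)+O(m^{-19})$. The sums $e_i+e_j$ with $i\le j$ are distinct and differ by multiples of $10$. So every term of $\delta_0^2T_l(m)$ is an integer, or is $O(m^{-11})$, or contains exactly the power $m^{-3}$. Collecting the terms of the last kind, we get
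\begin{equation}
V_l(M)-mU_l(M)\equiv2Q_l(y)\,m^{-3}+O(m^{-11})\pmod 1.
\label{quad}
\end{equation}

\emph{Proof of (i).} All implied constants in this part are computable from \eqref{dio}. Condition \eqref{t0} gives $M=m+\delta$ with $D\mid m$ and $\delta=m^{-e_0}+O(m^{1-e_1})$.

Assume that $\delta=\sum_{j<i}y_jm^{-e_j}+O(m^{1-e_i})$ with integer $y_j$. The number $\delta m^{e_i}-\sum_{j<i}y_jm^{e_i-e_j}$ is then $O(m)$. By \eqref{t1} and \eqref{lin}, it lies within $O(m^{1+e_i-e_{i+1}})$ of an integer $y_i$. Induction on $i$ gives \eqref{digits}.

Now \eqref{t2} and \eqref{quad} give $\|2Q_l(y)m^{-3}\|=O(m^{-4})$. Since $Q_l(y)=O(m^2)$, this means that $Q_l(y)=O(1/m)$. So the integers $Q_l(y)$ vanish once $M$ exceeds a computable number $M_0$.

\emph{Proof of (ii).} Take $L_0=5G$. Fix a solution $y$, let $m\to\infty$ through multiples of $D$, and put $M^{(0)}=m+\delta_0$. Near $m$ we have $U_l'\sim2m^{f_l}$. So for $l=1,\dots,s$ we can choose successively
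\[
M^{(l)}=M^{(l-1)}+O(m^{-f_l})\quad\text{with}\quad U_l(M^{(l)})\in\Z .
\]
Finally choose $M=M^{(s)}+O(m^{1-L})$ with $M^L\in\Z$.

Then $M-M^{(l)}=O(m^{-f_l-10})$, so $\|U_l(M)\|=O(m^{-10})$. Also $\delta=\delta_0+O(m^{-4G})$, and \eqref{quad} gives $\|V_l(M)\|=O(m^{-9})$. Since $y$ is fixed, $\delta-M^{-e_0}=O(m^{-e_1})$ and $\|\delta m^{e_i}\|=O(m^{e_i-e_{i+1}})$. Together with \eqref{lin}, these are the required estimates for \eqref{t0} and \eqref{t1}.
\end{proof}

\subsection*{A system that tests these conditions}

Number the pairs in Lemma \ref{L4} by $j=1,\dots,J-1$, and add $q_0=0$ and $q_J=1$. Put $x_j=j/(2J)$. By interpolation, find $A\in\Q[x,M,M^{-1}]$ with $A(x_j,M)=q_j(M)$ for $0\le j\le J$. Choose a positive integer $h$ such that $|A|,|A_x|\le M^h$ whenever $|x|\le1$ and $M\ge2$. Set
\[
a=a_0=a_J=h+2+\max_{0<j<J}a_j,\qquad b=h+a+1,\qquad L=\max(L_0,\,2h+a+3).
\]

Consider the following system in variables $c,x,\xi,\zeta$ with $\xi^2+\zeta^2=1$:
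\begin{equation}
c'=0,\quad x'=1-x^2,\quad \xi'=-\Omega\zeta,\quad \zeta'=\Omega\xi,\qquad
\Omega=\frac{2pn^2A_x(1-x^2)}{n^2+p^2A^2}.
\label{sys}
\end{equation}
Here $M=M_0+c^2$ and $n=M^L$. For order three we take $p=\pi$. For order four we add a variable $c_1$ with $c_1'=0$ and take $p=3+1/(1+c_1^2)$. In both cases $3<p\le4$ on real solutions.

Along a real solution with $x=\tanh(z-z_0)$ we have
\begin{equation}
\xi+i\zeta=e^{2\pi i\psi},\qquad \psi(x)=\psi_0+\frac n\pi\arctan\frac{pA}{n},
\label{psi}
\end{equation}
where $\psi_0=\psi(x_0)$. If $n$ is an integer, this reads
\begin{equation}
\xi+i\zeta=e^{2\pi i\psi_0}\left(\frac{n+ipA}{n-ipA}\right)^{n},
\label{rat}
\end{equation}
which is a rational function of $\tanh(z-z_0)$. The inequality $|\arctan\tau-\tau|\le|\tau|^3/3$ gives, for $|x|\le1$,
\begin{equation}
\Bigl|\psi-\psi_0-\frac p\pi A\Bigr|\le7M^{3h-2L}\le\frac14M^{-a-1}.
\label{err}
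\end{equation}
Define
\[
W_j=M^{2b}(x-x_j)^2+\tfrac14M^{-2a_j}-\tfrac12(1-\xi),\qquad W=(x-2)\prod_{j=0}^JW_j .
\]
Note that $\frac12(1-\xi)=\sin^2\pi\psi$.

\begin{lemma}\label{L5}
\begin{itemize}
\item[(i)] If $W$ has no real zero along some real solution with $x=\tanh(z-z_0)$, then \eqref{dio} is solvable.
\item[(ii)] If \eqref{dio} is solvable, there are arbitrarily large $c$ with $n\in\Z$ and with the following property. For all $(\psi_0,p)$ close enough to $(0,\pi)$, the function $W$ has no zero on the curve \eqref{psi} for $-1\le x\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each $W_j$ is positive at $x=-1/2$, and hence at $x=x_j$. Since $|\sin\pi\psi|\ge2\|\psi\|$, we obtain $\|\psi(x_j)\|<\frac14M^{-a_j}$. In particular $\|\psi_0\|<\frac14M^{-a}$. By \eqref{err},
\[
\|(p/\pi)\,q_j(M)\|\le\tfrac34M^{-a_j},\qquad 1\le j\le J .
\]
For $j=J$ this gives $|p/\pi-1|\le M^{-a}$. For $0<j<J$ it follows that
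\[
|(p/\pi-1)\,q_j(M)|\le M^{h-a}\le\tfrac14M^{-a_j}.
\]
So $\|q_j(M)\|\le M^{-a_j}$, and Lemma \ref{L4}(i) applies.

(ii) Take $M$ from Lemma \ref{L4}(ii), and put $c=\sqrt{M-M_0}$, $\psi_0=0$ and $p=\pi$. If $|x-x_j|\ge M^{-b}$, then clearly $W_j>0$. If $|x-x_j|\le M^{-b}$, then $|\psi(x)-\psi(x_j)|\le M^{h-b}=M^{-a-1}$. Together with \eqref{err}, this gives $\|\psi(x)\|=O(M^{-a_j-1})$, and so $W_j>0$ for large $M$. By compactness these inequalities survive small changes of $\psi_0$ and $p$.
\end{proof}

\subsection*{The scalar equation}

Put $K=\Q(\pi)$ and $r=3$ in the first case, and $K=\Q$ and $r=4$ in the second. Let $\mathcal L$ be the function field over $K$ of the phase space of \eqref{sys}. It is a differential field of transcendence degree $r$. We need a variant of Pogudin's primitive element theorem \cite{Pog}, and we prove it by his method.

\begin{lemma}\label{L6}
One can find a polynomial $\Pi$ in the phase variables, with rational coefficients, such that $u=1/W+\Pi$ and its derivatives generate $\mathcal L$ over $K$.
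\end{lemma}

\begin{proof}
Let $g$ run over $1,c,\xi,\zeta$, and also over $c_1$ when it is present. Adjoin independent constants $\lambda_{ig}$ and put
\[
U=\frac1W+\sum_g\sum_{i=0}^{2r+1}\lambda_{ig}\,x^ig .
\]
Let $\mathcal M\subset\mathcal L(\lambda)$ be the differential field generated by $U$ over $K(\lambda)$. Take an algebraic relation of least degree among $U,\dots,U^{(r)}$ over $K(\lambda)$, and differentiate it with respect to $\lambda_{ig}$. We obtain $\mathcal D(x^ig)\in\mathcal M$ for all $i$ and $g$. Here $\mathcal D$ is the linearization of the relation, a nonzero linear differential operator over $\mathcal M$ of order at most $r$.

Let $\sigma$ be a differential $\mathcal M$-embedding of $\mathcal L(\lambda)$ into a universal extension, and put $\tilde x=\sigma x$. The elements $x^i-\tilde x^i$ with $i\le2r+1$ lie in the kernel of $\mathcal D$. So they span a space of dimension at most $r$ over the constants.

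If $\tilde x\ne x$, the same is true of $h_i=(x^i-\tilde x^i)/(x-\tilde x)$. But $x^i=h_{i+1}-\tilde xh_i$, so $1,x,\dots,x^{2r}$ would lie in a space of dimension at most $2r$. This is impossible, because $x'\ne0$ makes $x$ transcendental over the constants. Hence $\sigma x=x$.

Now $\mathcal D$ annihilates all $x^i(g-\sigma g)$, which forces $\sigma g=g$. An element fixed by all such embeddings lies in $\mathcal M$ \cite{Kol}, so $\mathcal M=\mathcal L(\lambda)$.

Thus the phase variables are rational expressions in $\lambda$, $U$ and derivatives of $U$. We specialize $\lambda$ to rational values at which the denominators do not vanish. The polynomial $\Pi$ and these expressions can be found by enumeration.
\end{proof}

It follows that $u,\dots,u^{(r-1)}$ are algebraically independent over $K$ and that $\mathcal L=K(u,\dots,u^{(r)})$. Compute the irreducible relation $F(u,\dots,u^{(r)})=0$.

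Every element of $\mathcal L$ is a polynomial in $u^{(r)}$ over $K(u,\dots,u^{(r-1)})$. So we can compute a nonzero polynomial $\Delta(u,\dots,u^{(r-1)})$ such that the ring
\[
\mathcal R=K[u,\dots,u^{(r)},1/\Delta]
\]
contains the phase variables and the inverses of
\[
\partial F/\partial u^{(r)},\qquad M,\qquad W,\qquad 1-x^2,\qquad n^2+p^2A^2 .
\]
When $c_1$ is present we also require $1/(1+c_1^2)\in\mathcal R$. The ring $\mathcal R$ is closed under differentiation. After clearing denominators, our equation is
\begin{equation}
E=\Delta F=0 .
\label{final}
\end{equation}
It has coefficients in $\Z[\pi]$ for $r=3$ and in $\Z$ for $r=4$. A meromorphic solution of \eqref{final} is nonsingular exactly when $\Delta\not\equiv0$ on it.

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that \eqref{final} has a nonsingular solitary wave. Substitution defines a homomorphism from $\mathcal R$ to the meromorphic functions of $z$ that are real on the real axis. It commutes with differentiation, because $\partial F/\partial u^{(r)}$ is invertible in $\mathcal R$. We thus obtain a real meromorphic solution of \eqref{sys} with $1-x^2\not\equiv0$ and $W\not\equiv0$, and the wave equals $1/W+\Pi$.

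The functions $\xi$ and $\zeta$ have no real poles, since $\xi^2+\zeta^2=1$. As the wave is bounded, $W$ cannot vanish at a real point where $x$ is finite. The function $x$ is either $\tanh(z-z_0)$ or $\coth(z-z_0)$. The second takes the value $2$, where $W=0$, and so it is excluded. By Lemma \ref{L5}(i), the system \eqref{dio} is solvable.

Conversely, suppose that \eqref{dio} is solvable, and take $c$ from Lemma \ref{L5}(ii). Regarded as a function on the phase space, $\Delta$ vanishes identically on only finitely many of the irreducible slices $c=\mathrm{const}$. We avoid these values of $c$. The trajectories in Lemma \ref{L5}(ii) fill an open set of real points of the slice, and such a set is Zariski dense in it. So $\Delta\not\equiv0$ on one of these trajectories.

On this trajectory, by \eqref{rat}, $u=1/W+\Pi$ is a real rational function of $x=\tanh z$ with no pole in $[-1,1]$. It is nonconstant, because $x$ belongs to $\mathcal R$. So it is a nonsingular solitary wave of \eqref{final}. This proves that (a) is undecidable in both cases.

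It remains to treat (b) for $r=3$. The degrees of the waves just constructed are unbounded. Indeed, $x$ and $\xi+i\zeta$ are fixed rational expressions in $u,\dots,u'''$. Their degrees in the exponential that represents $u$ are therefore at most a fixed multiple of $\deg u$. On the other hand, $A$ is nonconstant in $x$, so \eqref{rat} has degree at least $n$ in $x$. Finally, $n$ can be arbitrarily large.

The equation $\Delta=0$ has order at most two. By Theorem \ref{T1} we can compute a bound $N$ for the degrees of its Exp-solutions. Every solitary wave of \eqref{final} of degree greater than $N$ is then nonsingular. Hence such a wave exists if and only if \eqref{dio} is solvable, and (b) is undecidable.
\end{proof}

\section{Unnecessary exact solutions and the order of the equation}

In \cite{Kudr} a single formula is called unnecessary when it can be simplified. Let us extend this notion from one formula to a whole search.

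\medskip
\noindent\emph{\textbf{Definition.} The search for solitary waves of Eq.~\eqref{eq} is unnecessary beyond degree $N$ if every solitary wave \eqref{ansatz} reduces to degree at most $N$ after cancelling common factors and replacing $t^j$ by $t$.}
\medskip

For every equation of order at most two, Theorem \ref{T1} shows that such an $N$ exists and that the least one can be computed. The situation found in \cite{Kudr} is thus common to all these equations, whether or not they are integrable.

For order three, Theorem \ref{T2} shows that no algorithm can even check a proposed value of $N$. There is also no computable bound for the least degree of a nonsingular solitary wave when one exists, since such a bound and Tarski's algorithm would decide (a). No modification of the Exp-function or tanh methods can overcome this for all third-order equations.

In conclusion, we note the limits of these results. The bound in Theorem \ref{T1} is found by a terminating search, and we give no estimate of its size or of the running time. Theorem \ref{T2} concerns real bounded solutions, and at order three it uses the constant $\pi$. We do not know whether (a) and (b) are decidable for third-order equations with integer coefficients. Nor do we know whether the existence of an arbitrary complex Exp-solution is decidable at order three.

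\end{document}
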